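# Rationalizing Four-Mass Roots, and When It Cannot Be Done

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single momentum-twistor parameterization can rationalize the square roots of all the $6\times6$ and $4\times4$ Gramian determinants of $n$ massless particles if and only if $n\le 8$. For eight particles we give a birational chart that does so. At any multiplicity, we construct charts that rationalize any four of the four-mass roots, and we prove that five can already be too many. We also prove that no change of kinematic variables rationalizes the sixteen roots of the general two-loop MHV double pentagon. The obstructions are geometric: a symmetry without fixed points for nine particles, and holomorphic top forms in five and thirteen dimensions in the other cases.

## 1 Introduction and Overview

Most of the machinery for polylogarithmic Feynman integrals works best when every letter is a rational function. This is true of direct integration [2], of differential equations, and of symbol calculus. When a square root appears, the natural response is to look for variables in which it disappears. If the search fails, one rarely learns whether such variables exist.

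For planar integrals, Bourjaily, McLeod, von Hippel and Wilhelm [1] showed how much can be gained from a good choice. Momentum twistors [3] rationalize the roots of all $6\times6$ Gramian determinants at once, and charts adapted to a given integral allowed them to integrate seven- and eight-point ladders through four loops. Twistors do not rationalize the $4\times 4$ Gramian, or 'four-mass', roots that first appear at eight points. The authors of ref. [1] asked whether these too can be removed systematically. In this paper we answer that question.

**Status Quaestionis**

Four-mass roots have since become central. The hardest eight-point double pentagon of ref. [1] was integrated at a kinematic point in ref. [4]. The symbol of the general double pentagon, which contains sixteen such roots, was found in ref. [5]. They also enter the two-loop NMHV and three-loop MHV amplitudes [6–8], and the octagons one loop higher [9]. In these results the kinematic roots are left in the alphabet.

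The general theory of rationalization has advanced as well. There is an algorithm for a single root, which can be iterated but need not succeed [10]. There are criteria for impossibility, which are effective mainly in one or two variables [11]. The closest precedent for our negative results is due to Festi and van Geemen [12], who showed that a set of roots from black-hole scattering defines a Calabi–Yau threefold. When no common rationalization is found, one can sometimes use different ones for different terms [13]. To our knowledge, the question of ref. [1] has remained open.

We establish the following.

**(I)** At any multiplicity, any four four-mass roots can be rationalized together by an explicit twistor parameterization. So can any larger set that passes the test of section 2.2. For $n=8$, the chart (3.2) rationalizes every $4\times4$ and $6\times6$ Gramian root.

**(II)** For $n\ge9$, no twistor parameterization rationalizes all the four-mass roots. For $n=9$, not even their product can be rationalized. For $n\ge10$, five of them are already obstructed, so the number four in (I) is optimal.

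**(III)** No twistor parameterization rationalizes the sixteen roots of the general double pentagon. Six of them are already obstructed.

The negative statements cover rational changes of variables of any degree, with complex coefficients. They do not prevent an integral from being a sum of polylogarithms with algebraic arguments.

In section 2 we fix our conventions, construct the charts, and describe two ways to rule charts out. We apply these tools in section 3 to eight, nine, and ten or more particles, and then to the double pentagon. Section 4 lists what remains open. The longest derivation, that of (III), is given in appendix A.

## 2 Rationalizing Variables for Four-Mass Roots

### 2.1 Dual Points, Gramians, and Unirationality

We represent the dual point $x_a$ by the twistor line $(z_{a-1}z_a)$, or equivalently by the null vector $y_a=z_{a-1}\wedge z_a\in\mathbb C^6$. We write $x_{ab}=y_a\cdot y_b$, which vanishes when the two lines meet. A quadruple $Q=\{a,b,c,d\}$, taken in cyclic order, defines three products,
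$$P_1=x_{ab}x_{cd},\qquad P_2=x_{ad}x_{bc},\qquad P_3=x_{ac}x_{bd}.$$
Its Gramian determinant and the associated root are
$$D_Q=(P_3-P_1-P_2)^2-4P_1P_2,\qquad \Delta_Q=\sqrt{D_Q}\,/P_3 .\tag{2.1}$$
The determinant is symmetric in the $P_i$, and is a perfect square if two of the points are null-separated. Otherwise we call $\Delta_Q$ a *four-mass root*. There are none for $n\le7$, two for $n=8$, and nine for $n=9$.

In the four-mass case $D_Q$ is an irreducible polynomial in eight twistors. Indeed, as a function of $y_a$ it is proportional to the square of the component orthogonal to $y_b,y_c,y_d$. This quadratic form has rank at least three after adding any multiple of $y_a^2$, so it does not factorize on the null cone. It vanishes identically in $y_a$ only in codimension greater than one, so there is no factor independent of $y_a$.

Let $K_n$ be the field of dual-conformally invariant rational functions of $n$ projective twistors. We call a set $R$ of roots *rationalizable* if the twistors can be written as rational functions of some parameters, reaching generic kinematics, in such a way that every root in $R$ is rational too. Equivalently, $K_n(R)$ is contained in a field of rational functions: it is *unirational*. Subfields of unirational fields are unirational, so an obstruction may be sought in any subfield.

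### 2.2 Adding One Dual Point at a Time

The lines that meet three skew lines $a,b,c$ form a conic. It is parameterized by
$$t(s)=(p\,b)\cap(p\,c),\qquad p=p_0+s\,p_1\in a,\tag{2.2}$$
and it spans the orthogonal complement of $y_a,y_b,y_c$. As is familiar from the box integral [14], the condition that $t(s)$ meet a fourth line is a quadratic equation whose discriminant is $D_Q$, up to a square. A root is therefore rational as soon as one of its two transversals is. This suggests choosing the transversals first, and the fourth line afterwards. (For incidence varieties of lines in general, see ref. [15].)

Given $R$, define the *valence* of a dual point to be the number of roots that contain it plus the number of its null-separated neighbors. When we delete a point, we also delete the roots that contain it. Our test is this:

> *If all the dual points can be deleted one at a time, each having valence at most three when it is deleted, then $R$ is rationalizable.*

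To see this, restore the points in the opposite order. Suppose that the next point $y$ has $k$ null neighbors and completes $j$ roots, with $j+k\le3$. For each root choose a transversal $t_i(s_i)$ of its other three lines. Then $y$ must meet $j+k$ known lines. If there are three, we use (2.2) again. If there are two, we join a point of one to a point of the other. If there is one, we join a point on it to a point of a fixed plane, and if there is none, $y$ is free.

This introduces $4-k$ parameters, which is the dimension of the irreducible space of lines meeting the $k$ neighbors. We must check that the known lines are skew and that the resulting $y$ is generic. Let $U_i$ be the span of the triple that defines $t_i$. We use two properties of a generic polygon: any four dual points are linearly independent, and no dual point is orthogonal to an entire $U_i$.

If $t_i\cdot t_l$ vanished identically, then $U_i$ would be orthogonal to $U_l$. If $t_i$ always met a neighbor of $y$, that neighbor would lie in $U_i$, although it is not in the triple. Both are impossible, and the two neighbors of $y$ are skew to each other. So the known lines are skew.

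Next, $y$ determines $s_i$ up to two choices unless $y\in U_i$. The allowed $y$ span the orthogonal complement of the known lines. They can therefore all lie in $U_i$ only if the known lines span $U_i^\perp$. This would require a neighbor orthogonal to $U_i$, or $U_l=U_i$ for some $l\neq i$, which are again impossible. The map from the parameters to $y$ is thus generically finite, and hence dominant.

Once all points are restored, the twistors are the intersections of consecutive lines. They are rational in the parameters, as are all the roots in $R$.

**Any Four Roots**

Every set of at most four roots passes the test. Suppose that the deletion stalls with $k$ points and $m\le4$ roots left, so that all valences are at least four.

If the whole polygon remains, each point lies in at least two roots, and $2n\le4m\le16$. This requires four roots at $n=8$, where there are only two.

Otherwise the points form $p\ge1$ chains of null neighbors. Summing the valences gives $4m+2(k-p)\ge4k$, so $k+p\le8$. These chains contain at most $(k+p)/2$ mutually non-null points, and at most one subset attains this bound. Hence $m\le1$. But an endpoint of a chain must lie in at least three roots, which is a contradiction.

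### 2.3 Two Obstructions to Rationalization

Let $Y$ be a smooth projective complex variety. We use two classical facts.

First, if $Y$ is unirational then $H^q(Y,\mathcal O)=0$ for $q>0$ [16]. The holomorphic Lefschetz number of any automorphism is then one, so *every automorphism has a fixed point* [17].

Second, if $Y$ carries a nonzero holomorphic top form, then no rational curve passes through a very general point of $Y$, and *$Y$ is not unirational* [18].

**Logarithmic Orders of Forms**

Our covers of kinematic space are very singular, and we want to prove that a form is holomorphic without resolving them. Let $F$ be an $N$-dimensional function field. Let $v$ be the order of vanishing along an arbitrary prime divisor $\pi=0$ on a smooth projective model. A *unit* is a function with $v=0$.

Choose local coordinates $\pi,t_2,\dots,t_N$. Let $M$ consist of the combinations of $\mathrm d\pi/\pi,\mathrm dt_2,\dots,\mathrm dt_N$ whose coefficients have $v\ge0$. For a $p$-form $\alpha$, define $\operatorname{ord}\alpha$ to be the largest $k$ such that $\alpha\in\pi^k\bigwedge^pM$. For top forms this is the log discrepancy of birational geometry; see also ref. [19]. Passing to a finite extension of $F$ changes no order if we allow $v$ to take rational values, so we adjoin algebraic functions freely.

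The following properties are immediate.

**(a)** We have $\operatorname{ord}\mathrm d\log f\ge0$, $\ \operatorname{ord}(f\alpha)=v(f)+\operatorname{ord}\alpha$, and $\operatorname{ord}(\alpha\wedge\beta)\ge\operatorname{ord}\alpha+\operatorname{ord}\beta$.

**(b)** A top form has no pole along the divisor if and only if its order is positive. In particular, a wedge of $N$ forms $\mathrm d\log f_i$ has positive order if all the $f_i$ are units.

**(c)** For a one-form $\alpha$,
$$\operatorname{ord}(\alpha\wedge\beta\wedge\gamma)+\operatorname{ord}\alpha\ge\operatorname{ord}(\alpha\wedge\beta)+\operatorname{ord}(\alpha\wedge\gamma).$$
Indeed, $\alpha$ is a power of $\pi$ times a basis element of $M$, and we may apply (a) modulo that element.

It is convenient not to projectivize the $y_a$. We normalize them in any way, multiply each by a new variable $\ell_a$, and pull the divisor back to the enlarged space. A top form $\omega$ has the same order as $\omega\wedge\bigwedge_a\mathrm d\log\ell_a$, and we identify the two. Setting $h_{ab}=v(x_{ab})$, a change of normalization acts as
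$$h_{ab}\mapsto h_{ab}+w_a+w_b\tag{2.3}$$
with arbitrary rational $w_a$.

**An Inequality for a Single Root**

For a four-mass quadruple, define
$$\tau_Q=\mathrm d\log\frac{P_1}{P_3}\wedge \mathrm d\log\frac{P_2}{P_3},\qquad \delta_Q=v(D_Q),\qquad H_Q=v(P_1P_2P_3).$$
With $r_\pm=(\sqrt{P_1}\pm\sqrt{P_2})/\sqrt{P_3}$ we have $D_Q=P_3^2(1-r_+^2)(1-r_-^2)$, and therefore
$$\mathrm d\log\frac{1+r_+}{1-r_+}\wedge \mathrm d\log\frac{1+r_-}{1-r_-}=-\frac{2P_3\sqrt{P_1P_2}}{D_Q}\,\tau_Q .$$
The left side has non-negative order. Permuting the $P_i$ changes $\tau_Q$ only by a sign, so
$$\operatorname{ord}\tau_Q\ge\delta_Q-\tfrac12H_Q-\tfrac12v(P_i)\qquad(i=1,2,3).\tag{2.4}$$
The best of these three bounds is
$$\operatorname{ord}\tau_Q\ge\delta_Q-\tfrac23H_Q+\epsilon_Q,\qquad \epsilon_Q=\tfrac12\Big(\tfrac13H_Q-\min_iv(P_i)\Big)\ge0 .\tag{2.5}$$
Notice that $\epsilon_Q=0$ exactly when both cross-ratios of $Q$ are units.

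## 3 Charts and Obstructions at Increasing Multiplicity

### 3.1 Octagons: One Chart for Both Roots

For eight particles it pays to choose both transversals at the outset. Split $\mathbb C^4=\mathbb C^2\oplus\mathbb C^2$ and set
$$z_{2i-1}=(\lambda_i,\;f_{2i-1}\,\mu_{i-1}),\qquad z_{2i}=(\lambda_i,\;f_{2i}\,\mu_i),\tag{3.1}$$
with $i$ taken modulo four. The even lines all meet $0\oplus\mathbb C^2$, and the odd lines all meet $\mathbb C^2\oplus0$. Fixing the remaining freedom gives
$$Z^{(8)}=\begin{pmatrix}1&1&0&0&1&1&1&1\\0&0&1&1&1&1&\alpha&\alpha\\ f_1&f_2&f_3&0&0&f_6&f_7&1\\ \beta f_1&0&0&f_4&f_5&f_6&f_7&\beta\end{pmatrix}.\tag{3.2}$$

The line $y_{2i}$ contains $(0,\nu_i)$, and the line $y_{2i+1}$ contains $(\kappa_i,0)$, where
$$\nu_i=f_{2i}\mu_i-f_{2i-1}\mu_{i-1},\qquad \kappa_i=\frac{\lambda_{i+1}}{f_{2i+1}}-\frac{\lambda_i}{f_{2i}} .$$
Up to the normalization of the lines, $x_{2i,2j}=-\langle\lambda_i\lambda_j\rangle\langle\nu_i\nu_j\rangle$ and $x_{2i+1,2j+1}=-\langle\mu_i\mu_j\rangle\langle\kappa_i\kappa_j\rangle$. Write
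$$\chi(\lambda)=\frac{\langle\lambda_1\lambda_2\rangle\langle\lambda_3\lambda_4\rangle}{\langle\lambda_1\lambda_3\rangle\langle\lambda_2\lambda_4\rangle}.$$
By the Schouten identity, the cross-ratios of the even quadruple are $\chi(\lambda)\chi(\nu)$ and $(1-\chi(\lambda))(1-\chi(\nu))$, and similarly for the odd one. Hence
$$\Delta_{2468}=\pm\big(\chi(\lambda)-\chi(\nu)\big),\qquad \Delta_{1357}=\pm\big(\chi(\mu)-\chi(\kappa)\big).\tag{3.3}$$

Neither expression vanishes identically. The twistors and the two roots thus determine the two transversals rationally. These determine the splitting, and with it all nine parameters. Since $K_8$ is nine-dimensional, the chart reaches generic kinematics, and
$$K_8(\Delta_{1357},\Delta_{2468})=\mathbb C(\alpha,\beta,f_1,\dots,f_7).$$
This completes (I). In this chart all the letters of the eight-point double pentagon [5], the two- and three-loop NMHV octagons [6, 9], and the three-loop MHV octagon [7] are rational.

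### 3.2 Nonagons: A Symmetry Without Fixed Points

Let $w$ be the product of the nine roots. The nine $D_Q$ are irreducible and each omits a different twistor, so $w\notin K_9$. We show that $K_9(w)$ is not unirational.

Two commuting symmetries act on $K_9$. One is the rotation $\rho:z_j\mapsto z_{j+1}$. The other is parity $\mathsf p$, which replaces $z_j$ by the plane $(z_{j-1}z_jz_{j+1})$ and fixes all cross-ratios of the $x_{ab}$. Both fix $w^2$, so we may extend them by
$$\rho(w)=w,\qquad \mathsf p(w)=-w .\tag{3.4}$$
They generate a *cyclic* group of order 18. By section 2.3, it suffices to show that they have no common fixed point on a smooth projective model.

Let $X=(\mathbb P^3)^9/\!\!/\mathrm{PGL}(4)$ be the symmetric invariant-theory quotient. A configuration is semistable when each subspace of $\mathbb C^4$ of dimension $k=1,2,3$ contains at most $9k/4$ twistors, and stable when these inequalities are strict [20]. Equality cannot occur here, so $X$ is a projective variety whose points are the stable orbits. Their stabilizers are finite, and in fact trivial: the eigenspaces of a non-scalar matrix cannot hold all nine twistors.

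By equivariant resolution of singularities [21], $K_9(w)$ has a smooth projective model $Y$ on which our group acts and which maps to $X$. Suppose that some point of $Y$ is fixed by both $\rho$ and $\mathsf p$.

**The Cyclically Symmetric Configurations**

The image of this point in $X$ is fixed by $\rho$, so $z_{j+1}\propto gz_j$ for some matrix $g$. The matrix $g^9$ is scalar. As 4 and 9 are coprime, there is a unique normalization with $g^9=1$ and $\det g=1$. Since the vectors $g^jz_0$ span $\mathbb C^4$, the eigenvalues $\zeta_1,\dots,\zeta_4$ are distinct ninth roots of unity, and we may take
$$z_j=(\zeta_1^{\,j},\zeta_2^{\,j},\zeta_3^{\,j},\zeta_4^{\,j}).$$

All consecutive four-brackets equal the Vandermonde determinant $V\neq0$. Parity is therefore regular at this point of $X$, and must fix it. Parity replaces $g$ by its inverse transpose, so the set of eigenvalues is closed under inversion. Up to Galois conjugation this leaves two cases, $\{\zeta^{\pm1},\zeta^{\pm2}\}$ and $\{\zeta^{\pm1},\zeta^{\pm3}\}$, where $\zeta=e^{2\pi i/9}$.

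Let $e_k$ be the elementary symmetric functions of the eigenvalues, and set $s=e_2^2-e_1e_3$. The bialternant formula for Schur functions gives
$$\langle0145\rangle=\langle2367\rangle=sV,\qquad \langle0167\rangle=\langle0134\rangle=e_2V .$$
By cyclic symmetry, all nine roots thus satisfy
$$\Delta^2=\frac{\big(e_2-(1+s)^2\big)\big(e_2-(1-s)^2\big)}{s^4}.\tag{3.5}$$
In terms of $\gamma=\zeta+\zeta^{-1}$, whose minimal polynomial is $\gamma^3-3\gamma+1$, we find:

| eigenvalues | $e_2$ | $s$ | $e_2-(1+s)^2$ | $e_2-(1-s)^2$ |
|---|---|---|---|---|
| $\zeta^{\pm1},\zeta^{\pm2}$ | $1+\gamma$ | $\gamma^2+\gamma-1$ | $3-4\gamma-4\gamma^2$ | $-1$ |
| $\zeta^{\pm1},\zeta^{\pm3}$ | $2-\gamma$ | $3-2\gamma$ | $-14+15\gamma-4\gamma^2$ | $-2+7\gamma-4\gamma^2$ |

Every entry has degree at most two in $\gamma$, so none vanishes. Thus $w^2$, and hence $w$, is regular and nonzero at the supposed fixed point of $Y$. But (3.4) gives $w=-w$ there. This contradiction proves (II) for $n=9$.

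### 3.3 Decagons (and Beyond): Five Roots Are Too Many

For $n\ge10$ we can choose five dual points built from disjoint pairs of twistors. They are generic, and we relabel them $1,\dots,5$. They have five independent cross-ratios and five roots. An index $k$ will denote the quadruple that omits the point $k$. We claim that the scale-invariant form
$$\omega=\frac{\bigwedge_{i<j}\mathrm dx_{ij}}{\sqrt{D_1D_2D_3D_4D_5}}\tag{3.6}$$
is holomorphic on every smooth projective model of the five-dimensional cover defined by these roots. Setting $\omega_0=\bigwedge_{i<j}\mathrm d\log x_{ij}$, we must show that along every divisor
$$\operatorname{ord}\omega=\operatorname{ord}\omega_0+\sum_{i<j}h_{ij}-\tfrac12\sum_k\delta_k>0 .\tag{3.7}$$

**At Most Simple Poles**

The logarithmic differentials of cross-ratios span a five-dimensional complex vector space, with volume form $\omega_0$. The planes of $\tau_1$ and $\tau_2$ meet trivially, as three points have no cross-ratio. Together they span the hyperplane of forms that do not involve $x_{12}$. The plane of $\tau_3$ is spanned by
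$$\alpha=\mathrm d\log\frac{x_{14}x_{25}}{x_{15}x_{24}},\qquad \beta=\mathrm d\log\frac{x_{12}x_{45}}{x_{15}x_{24}},$$
of which $\alpha$ lies in that hyperplane and $\beta$ does not. Up to constants, therefore, $\tau_3=\alpha\wedge\beta$, $\ \tau_1\wedge\tau_2=\alpha\wedge\gamma$ for some three-form $\gamma$, and $\omega_0=\alpha\wedge\beta\wedge\gamma$. Properties (a) and (c) give
$$\begin{aligned}\operatorname{ord}\omega_0&\ge\operatorname{ord}\tau_1+\operatorname{ord}\tau_2+\operatorname{ord}\beta,\\ \operatorname{ord}\omega_0&\ge\operatorname{ord}\tau_1+\operatorname{ord}\tau_2+\operatorname{ord}\tau_3-\operatorname{ord}\alpha .\end{aligned}$$

We add these and average over all relabelings of the five points. The orders of $\alpha$ and $\beta$ cancel, because $2\leftrightarrow4$ exchanges them. The result is
$$2\operatorname{ord}\omega_0\ge\sum_k\operatorname{ord}\tau_k,$$
a valuative analog of a Brascamp–Lieb inequality [22]. Each $x_{ij}$ occurs in three quadruples, so $\sum_kH_k=3\sum_{i<j} h_{ij}$. Inserting (2.5) into (3.7) now gives
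$$\operatorname{ord}\omega\ge\tfrac12\sum_k\epsilon_k\ge0 .\tag{3.8}$$

**No Poles at All**

It remains to treat divisors on which every $\epsilon_k$ vanishes. All cross-ratios are then units, and by (2.3) we may take every $x_{ij}$ to be a unit. In particular $\delta_k\ge0$. If all the $\delta_k$ vanish, (3.7) follows from (b).

If $\delta_k>0$, the corresponding Gram matrix is singular on the divisor. Its adjugate then has rank one there, with nonzero diagonal entries $2x_{ab}x_{bc}x_{ca}$. All entries of the adjugate are therefore units, and so is $\partial D_k/\partial x_{ij}$ for all $i,j\ne k$.

Among $x_{23},x_{13},x_{12}$, the determinant $D_1$ involves only the first, $D_2$ only the second, and $D_3$ only the third. For each $k\le3$ with $\delta_k>0$, we can thus trade the corresponding factor of $\omega_0$ for $\mathrm dD_k=D_k\,\mathrm d\log D_k$ at the cost of a unit. This gives $\operatorname{ord}\omega_0\ge\delta_1+\delta_2+\delta_3$. Labeling the points so that these are the three largest, we obtain
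$$\operatorname{ord}\omega_0\ge\tfrac35\sum_k\delta_k>\tfrac12\sum_k\delta_k .$$
This proves (3.7) and completes (II).

The result also applies without dual-conformal symmetry. If one point is sent to infinity, the five roots become the four triangle roots and the box root of a one-loop box with four off-shell legs. These are five of the seven roots of the three-mass pentagon of ref. [13], whose authors found no simultaneous rationalization but did not attempt to prove that none exists. The form (3.6) supplies that proof.

### 3.4 The General Double Pentagon

The double pentagons that make up two-loop MHV amplitudes depend on four null-separated pairs of dual points, $(a,a')$, $(b,b')$, $(c,c')$ and $(d,d')$. In the general case, which first occurs at $n=12$, there are no other null separations and the kinematic space is thirteen-dimensional [1]. The symbol contains the sixteen roots obtained by choosing one point from each pair [5]. No five of these points are mutually non-null, so section 3.3 does not apply.

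Place the eight points at the vertices of a cube, with null-separated points antipodal and with $d$ adjacent to $a$, $b$ and $c$. The faces are six of the sixteen quadruples:
$$a'bcd,\quad ab'cd,\quad abc'd,\quad ab'c'd',\quad a'bc'd',\quad a'b'cd' .\tag{3.9}$$
Let $\Omega$ be the invariant volume form on the configuration space, and define
$$\Omega=\frac{\prod_{y}\mathrm d^6y\,\delta(y^2)\prod_{\text{pairs}}\delta(y\cdot y')}{\operatorname{vol}\mathrm{SO}(6)},\qquad \omega=\frac{\Omega}{\prod_{\text{faces}}\sqrt{D_Q}} ,\tag{3.10}$$
where the delta functions denote residues.

The form $\Omega$ has weight $6-2-1=3$ in each vector, and each vertex lies on three faces. Hence $\omega$ is scale-invariant, and defines a top form on the thirteen-dimensional cover given by the roots (3.9). In appendix A we prove that it is holomorphic on every smooth projective model. This gives (III). It also shows that through a very general kinematic point there is not even a rational *path* along which all six roots are rational.

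Degenerations can behave differently. The nine-point double pentagon with pairs $(1,2)$, $(3,4)$, $(5,6)$, $(7,8)$ retains the five roots $1357$, $1358$, $1368$, $1468$ and $2468$. The point $2$ has valence three, and deleting it leaves four roots. By section 2.2, these five roots are rationalizable.

## 4 Conclusions and Future Directions

We have shown that the rationalization of Gramian roots achieved by momentum twistors extends to all four-mass roots at eight points, and at no higher multiplicity. Individual integrals with at most four such roots always admit a common chart. Five generic dual points do not, and neither does the general double pentagon. For these, one must either keep algebraic letters or use different charts for different terms.

Several questions remain. The test of section 2.2 is sufficient, but we do not claim that it is necessary. It fails for the ten- and eleven-point double pentagons, whose status we have not decided. The obstructions in sections 3.2 and 3.4 assume that the twistors themselves are rational, and leave open parameterizations of the parity-even variables alone.

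There are also roots of other kinds. The four-loop MHV octagon contains two further square roots [9], and it would be useful to know whether they can be rationalized together with (3.3). The cube roots noted in ref. [1] pose a similar problem. Finally, our results concern kinematic roots only. Whether the chart (3.2) also helps with roots that depend on Feynman parameters is a separate question.

## A Regularity of the Double-Pentagon Form

We fix an arbitrary divisor and prove that the form (3.10) has $\operatorname{ord}\omega>0$. We need one more property of the order.

**(d)** *Let $\theta$ be a nonzero top form of a subfield $F_0\subset F$, and suppose that*
$$\operatorname{ord}(\theta\wedge \mathrm d\log f_1\wedge\dots\wedge \mathrm d\log f_k)=\operatorname{ord}\theta .$$
*Then the order $v$ of any Laurent polynomial in the $f_i$ over $F_0$ is the smallest order of its terms.*

The hypothesis says that the $\mathrm d\log f_i$ are independent in $M/(M_0+\pi M)$, where $M_0=M\cap F\,\mathrm dF_0$. Suppose that the terms of lowest order cancel in some polynomial. Dividing by one of them gives a relation $1+\sum_{m\ne0}u_m\equiv0\pmod\pi$, where the $u_m=c_mf^m$ are units and $c_m\in F_0$. Choose such a relation with the fewest terms. Differentiating it gives $\sum_m m_iu_m\equiv0$ for each $i$. For some $i$ this is a shorter non-trivial relation, which is a contradiction.

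**Factorizing the Measure**

For five vectors modulo $\mathrm{SO}(6)$, the invariant measure is the wedge of the differentials of their inner products. (The Jacobian is constant by $\mathrm{GL}(5)$ covariance.)

Given four vectors with Gramian $D$, write a further null vector as
$$y=y_\parallel+\xi\,n+\eta\,\bar n,\qquad 2\xi\eta=-y_\parallel^2 ,\tag{A.1}$$
where $n,\bar n$ is a null basis of the plane orthogonal to the four, with $n\cdot\bar n=1$. The component $y_\parallel$ is linear in the four inner products $x$ of $y$ with these vectors, and
$$\mathrm d^6y\,\delta(y^2)\propto D^{-1/2}\,\mathrm d^4x\wedge \mathrm d\log\xi .$$
A null separation simply removes one $\mathrm dx$.

We start from $a,b,c,d,a'$, which we use to fix the frame. We add $b'$ and $c'$ using the quadruple $Q_0=abcd$. We add $d'$ using $aa'bd$, whose Gramian is the square of
$$B=x_{ad}x_{a'b}-x_{ab}x_{a'd}.$$
This gives
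$$\Omega\propto\frac{\mathrm d^6x}{D_0}\wedge\frac{\mathrm d^3x_{a'}}{B}\wedge\big(\mathrm d^3x_{b'}\,\mathrm d\log\xi_{b'}\big)\wedge\big(\mathrm d^3x_{c'}\,\mathrm d\log\xi_{c'}\big)\wedge\big(\mathrm d^3x_{d'}\,\mathrm d\log\xi_{d'}\big).\tag{A.2}$$
Here $\mathrm d^6x$ refers to $Q_0$, and $\mathrm d^3x_p$ to the three nonzero inner products of $p$ with its reference quadruple ($Q_0$ in the case of $a'$). Call the five factors $\Omega_0,\Omega_a,\Omega_b,\Omega_c,\Omega_d$. The last four matter only modulo the differentials in $\Omega_0$. We write $Q_a,Q_b,Q_c$ for the first three faces in (3.9).

**Bounding Each Factor**

The form $\mathrm d^6x$ is the product of its six variables times a wedge of $\tau_0$ with $\mathrm d\log$'s. The same holds for $\mathrm d^3x_{b'}$ with $\tau_b$, and for $\mathrm d^3x_{c'}$ with $\tau_c$. We apply (2.5) to $Q_0$. We apply (2.4) to $Q_b$ and $Q_c$, with $P_i$ the product of the two diagonals of the face. The result is
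$$\begin{aligned}\operatorname{ord}\Omega_0&\ge\tfrac13H_0+\epsilon_0,\\ \operatorname{ord}\Omega_b&\ge\delta_b-h_{ac}+\tfrac12(h_{ab'}+h_{b'c}-h_{ad}-h_{cd}),\\ \operatorname{ord}\Omega_c&\ge\delta_c-h_{ab}+\tfrac12(h_{ac'}+h_{bc'}-h_{ad}-h_{bd}),\\ \operatorname{ord}\Omega_d&\ge h_{ad'}+h_{a'd'}+h_{bd'} .\end{aligned}\tag{A.3}$$

For $\Omega_a$ we must also absorb $B$. Define
$$q^2=\frac{x_{a'b}x_{cd}}{x_{a'd}x_{bc}},\qquad u=\frac{x_{a'c}x_{bd}}{x_{a'd}x_{bc}},\qquad r^2=\frac{x_{ad}x_{a'b}}{x_{ab}x_{a'd}} .$$
Then
$$D_a=(x_{a'd}x_{bc})^2\big(u-(q+1)^2\big)\big(u-(q-1)^2\big),\qquad B=x_{ab}x_{a'd}(r^2-1),$$
and $r/q$ depends only on $Q_0$. Modulo the differentials in $\Omega_0$, it follows that
$$\Omega_a=\pm\frac{D_a}{4x_{bd}\sqrt{x_{ab}x_{ad}x_{bc}x_{cd}}}\;\mathrm d\log\frac{u-(q+1)^2}{u-(q-1)^2}\wedge \mathrm d\log\frac{r-1}{r+1}\wedge \mathrm d\log x_{a'd}.$$
The middle form equals $2r(r^2-1)^{-1}\mathrm d\log r$, so its order is at least $|v(r)|$. Therefore
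$$\operatorname{ord}\Omega_a\ge\delta_a-h_{bd}-\tfrac12(h_{ab}+h_{ad}+h_{bc}+h_{cd})+|v(r)| .\tag{A.4}$$

The sum of the bounds (A.3) and (A.4) is a lower bound on $\operatorname{ord}\Omega$. It holds for every relabeling that respects the four pairs, since these change $\Omega$ at most by a sign.

We average it over the 48 symmetries of the cube. Let $\bar\delta$ be the mean of $\delta_Q$ over the faces. Let $h_{\rm e}$ and $h_{\rm f}$ be the means of $h$ over the edges and over the face diagonals. The edges are $ad,bd,cd$, their antipodes, and the six pairs $ab',ac',ba',bc',ca',cb'$. Apart from $\epsilon_0$ and $|v(r)|$, the bounds for $\Omega_0,\Omega_a,\Omega_b,\Omega_c,\Omega_d$ average to
$$(h_{\rm e}+h_{\rm f})+(\bar\delta-2h_{\rm e}-h_{\rm f})+(\bar\delta-h_{\rm f})+(\bar\delta-h_{\rm f})+(h_{\rm e}+2h_{\rm f})=3\bar\delta .$$
This is exactly the order of the denominator in (3.10). Hence
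$$\operatorname{ord}\omega\ge\text{the average of }\big(\epsilon_0+|v(r)|\big)\ge0 .\tag{A.5}$$

**Excluding Equality**

Suppose that $\operatorname{ord}\omega=0$. We reach a contradiction in three steps.

*First, all 24 nonzero inner products can be taken to be units.* By (A.5), $v(r)=0$ in all 48 labelings. This says that
$$h_{ad}-h_{a'd}=h_{ab}-h_{a'b}$$
whenever $a,d,b,a'$ is a path along edges of the cube. For fixed $a$, the middle edges of these paths form a hexagon through the other six vertices. So $h_{ap}-h_{a'p}$ is independent of $p$, and we set it to zero by rescaling $a'$. After doing this for each pair, $h$ depends only on the pairs to which its indices belong. The condition $\epsilon_0=0$ says that these six remaining values have the form $w_i+w_j$, and (2.3) removes them.

Now every $\delta_Q$ is non-negative, and our bound implies
$$\operatorname{ord}\Omega\ge\delta_a+\delta_b+\delta_c\tag{A.6}$$
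in every labeling. Since $\operatorname{ord}\omega=0$, equality holds in the 48 labelings of the cube.

*Second, $\delta_Q=0$ on every face.* The form $\theta=\Omega_0\wedge\Omega_a\wedge\Omega_b\wedge\Omega_c$ is a top form of a field $F_0$ algebraic over the invariants of the first seven vectors. Its order is already at least the right side of (A.6), so equality gives $\operatorname{ord}\Omega=\operatorname{ord}\theta$. Property (d) therefore applies to the variables $x_{ad'},x_{a'd'},x_{bd'},\xi_{d'}$.

By (A.1), $x_{c'd'}$ is a Laurent polynomial in these variables over $F_0$. The face $a'bc'd'$ has Gramian
$$D=L^2-4\,x_{bc'}x_{a'c'}\,x_{a'd'}x_{bd'},\qquad L=x_{a'b}x_{c'd'}-x_{bc'}x_{a'd'}-x_{a'c'}x_{bd'} .$$
By (d), every term of $L$ has non-negative order. If none has order zero, then $D$ is a unit. Otherwise, take the lexicographically highest term of order zero. Its square gives a term of order zero in $L^2$ with even exponents. This cannot cancel against the monomial $x_{a'd'}x_{bd'}$, so (d) again shows that $D$ is a unit. The same holds on all faces by symmetry.

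*Third, $\operatorname{ord}\Omega$ cannot vanish.* We now have $\operatorname{ord}\Omega=\operatorname{ord}\omega=0$. Each of the sixteen quadruples is $Q_a$ in some labeling, so (A.6) shows that $D_0$ is a unit as well.

We factorize $\Omega$ once more, this time referring $d'$ also to $Q_0$. With $\varrho_p=\xi_p/\xi_{a'}$, we get
$$\Omega\propto D_0^{-3/2}\,\mathrm d^{18}x\wedge \mathrm d\log\varrho_{b'}\wedge \mathrm d\log\varrho_{c'}\wedge \mathrm d\log\varrho_{d'} .$$
Applying (d) with $F_0=\mathbb C$, every nonzero polynomial in these eighteen inner products is a unit. In particular, each $g_p=\xi_p\eta_p=-y_{p\parallel}^2/2$ is a unit. For $p=b',c',d'$ we have
$$x_{a'p}=y_{a'\parallel}\cdot y_{p\parallel}+g_{a'}\varrho_p+g_p/\varrho_p .$$
The left side and the first term on the right have non-negative order, which forces $v(\varrho_p)=0$.

Thus $\Omega$ is a unit times a wedge of 21 logarithmic differentials of units. By (b) its order is positive, which is the required contradiction. We conclude that $\operatorname{ord}\omega>0$ along every divisor, and $\omega$ is holomorphic.
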